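\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\newtheorem{Remark}[T]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B}
\newcommand{\cc}{\mathcal C}
\newcommand{\co}{\mathcal O}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dfn}[1]{{\bf\em #1}}

\begin{document}

\title[Finiteness of topological attractors]{A short proof of the finiteness of topological attractors for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Pinheiro's theorem that a non-degenerate piecewise $C^2$ interval map has finitely many non-periodic topological attractors, with the same bounds on their number. It needs only Baire's theorem and one inequality for the hyperbolic length.

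We also show that two further assertions of the original statement are false. The limit set of a wandering interval can have an isolated point, and it can strictly contain the limit set of another wandering interval.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The description of generic orbits of smooth interval maps grew out of the exclusion of wandering intervals. Guckenheimer \cite{Gu} excluded them for $S$-unimodal maps. Lyubich \cite{Ly} and Blokh and Lyubich \cite{BL} treated multimodal maps and deduced that the topological attractors are finite in number. The non-flat $C^2$ theory can be found in the book of de Melo and van Strien \cite{MvS}.

Maps with discontinuities do have wandering intervals. Their topological dynamics was studied by Hofbauer \cite{Ho}, Willms \cite{Wi} and Preston \cite{Pr}, and for contracting Lorenz maps by Brand\~ao \cite{Br}. Brand\~ao, Palis and Pinheiro \cite{BPP14,BPP19} bounded the number of non-periodic metric attractors by showing that wandering intervals accumulate only on the closure of the critical orbits. Pinheiro \cite[Theorem~A]{Pi} then obtained the corresponding theorem for topological attractors, which is the subject of this paper. We do not treat the statistical result of \cite{Pi} on maps without discontinuities.

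The proof in \cite{Pi}, the only one we know, has two parts. The first uses the theory of Baire ergodicity of \cite{Pi21}, a modification of the map, and induced maps with full branches. The second modifies the map again and quotes \cite[Proposition~6]{BPP19}. That proposition in turn rests on a construction of nice intervals, on first entry and first return maps, and on the $C^2$ Koebe principle in the form given by van Strien and Vargas \cite{vSV}.

We use none of these tools. The first part is replaced by the fact that a generic point in the closure of a $G_\delta$ set belongs to the set (Section~\ref{SecGeneric}). For the second, we note that one step of the map lowers the hyperbolic length of an interval $J$ inside an interval $T$ by at most a constant times $|J|$. The error is additive and does not involve $|T|$, so it is summable along a wandering interval however the larger intervals overlap (Section~\ref{SecWandering}). These two sections contain the whole proof.

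Several ingredients are old. Following the endpoints of the images of monotonicity intervals is Hofbauer's method \cite{Ho}, and the conclusions of Section~\ref{SecGeneric} are close to those of \cite{Wi,Pr}. Labelling an orbit by the sides of the critical points that it approaches comes from \cite{BPP14,BPP19}. Hyperbolic length, and pulling back space to contradict the maximality of a wandering interval, are classical \cite{MvS,Sw}. Our inequality is an elementary relative of the Koebe principles of \cite{MvS,vSV}, in which the lengths of the inner intervals are also the ones summed.

The statement printed in \cite{Pi} cannot be proved verbatim, because some of its clauses are false. We prove it with the corrections listed in Remark~\ref{RemCompare}. The serious ones are justified by an example (Section~\ref{SecExample}), which plays no part in the proof. Like Hall's smooth Denjoy example \cite{Ha}, it is a limit of successive perturbations, but its critical points are quadratic.

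\section{Notation and statement of the main results}

A subset of $[0,1]$ is \dfn{fat} if it is not meager. We write $U\sim V$ if $U\triangle V$ is meager. A property holds \dfn{generically} on $U$ if it fails only on a meager part of $U$.

Throughout, $\cc\subset(0,1)$ is finite and $f:[0,1]\setminus\cc\to[0,1]$ is a $C^2$ local diffeomorphism. The components of its domain are the \dfn{branches}. Each $c\in\cc$ has two \dfn{sides} $c_-$ and $c_+$, and $f(c_\pm)$ denotes the one-sided limits. The map is \dfn{non-flat} if on some closed one-sided neighborhood of each side it has the form
\begin{equation}\label{EqChart}
f=a\pm\phi^\alpha,\qquad \alpha\ge1,\quad \phi\ge0\text{ a $C^2$ diffeomorphism onto its image}.
\end{equation}
It is \dfn{non-degenerate} if, in addition, each $f^n$ has finitely many fixed points.

The orbit $\co_f^+(x)$ stops if it reaches $\cc$, and then $\omega_f(x)=\emptyset$. Otherwise $\omega_f(x)$ is the set of limit points of the sequence $x_n:=f^n(x)$. Put $\co_f^-(c)=\bigcup_{n\ge0}f^{-n}(c)$. A set $A$ is \dfn{forward invariant} if $f(A\setminus\cc)\subset A$; every $\omega_f(x)$ is such a set. For $A$ compact and forward invariant let
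$$\beta_f(A)=\{x\,;\,\emptyset\ne\omega_f(x)\subset A\},\qquad E_f(A)=\{x\,;\,\omega_f(x)=A\}.$$
As in \cite{Mi,Pi}, $A$ is a (topological) \dfn{attractor} if its basin $\beta_f(A)$ is fat and stays fat after the basin of any smaller compact forward invariant set is removed. This clearly holds if $E_f(A)$ is fat. A \dfn{cycle of intervals} is a forward invariant finite union of nontrivial compact intervals that contains a dense orbit.

Suppose that $f^q$ maps an open interval with endpoint $p$ homeomorphically into itself, and that $f^{qn}\to p$ on this interval. The finite limit set shared by its points is a \dfn{periodic-like attractor}, and $\BB(f)$ denotes the union of the basins of all of these. A \dfn{wandering interval} is an open interval that misses $\BB(f)$ and whose iterates miss $\cc$ and are pairwise disjoint.

The side $c_+$ is \dfn{active} for $x$ if $c\in\overline{\co_f^+(x)\cap(c,1)}$, and similarly for $c_-$. Set
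$$V(x)=\{f(s)\,;\,s\text{ is a side active for }x\},\qquad P(x)=\bigcup_{v\in V(x)}\overline{\co_f^+(v)}.$$
Then $P(x)$ is compact and forward invariant, and $P(x)\subset\omega_f(x)$.

\begin{maintheorem}[Finiteness of non-periodic topological attractors]\label{ThA}
Let $f$ be non-degenerate. Either $\BB(f)$ contains an open dense set, or there are attractors $A_1,\dots,A_n$, with $n\le\#\cc+2^{2\#\cc}$, such that each $A_j$ is infinite, each $E_f(A_j)$ is fat, and
$$[0,1]\setminus\BB(f)\ \sim\ \bigcup_{j=1}^nE_f(A_j)\ \sim\ \bigcup_{j=1}^n\beta_f(A_j)\setminus\BB(f).$$
Call $A_j$ regular if $\beta_f(A_j)$ contains no wandering interval. Then:
\begin{enumerate}
\item if $A_j$ is regular, $\omega_f(x)=A_j$ generically on $\beta_f(A_j)\setminus\BB(f)$;
\item at most $\#\cc$ of the $A_j$ are regular, so $n\le\#\cc$ if there is no wandering interval;
\item a regular $A_j$ is a Cantor set or a cycle of intervals;
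\item if $A_j$ is not a cycle of intervals, then $A_j=\bigcup_{v\in V(x)}\overline{\co_f^+(v)}$ for generic $x\in E_f(A_j)$;
\item every wandering interval lies in some $E_f(A_j)$, and every non-regular $A_j$ is nowhere dense and is the limit set of a wandering interval.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Regularity is needed in items (1) and (3)]\label{ThB}
There is a non-degenerate map $f$, of class $C^\infty$ on each branch, with wandering intervals $I$ and $I'$ such that $\omega_f(I)$ has an isolated point and $\omega_f(I')\subsetneq\omega_f(I)$.
\end{maintheorem}

\begin{Remark}\label{RemCompare}\em
Theorem~\ref{ThA} departs from \cite[Theorem~A]{Pi} in two ways.

(a) There, $\omega_f(x)=A_j$ is asserted generically on $\beta_f(A_j)$ for every $j$, and the non-regular $A_j$ are asserted to be Cantor sets. For the map of Theorem~\ref{ThB}, the first assertion forces $\omega_f(I)$ to be one of the $A_j$. It then fails on $I'\subset\beta_f(A_j)$, and this $A_j$ is not a Cantor set. The example also contradicts the corresponding clauses of Theorems~A and~C in the arXiv version of \cite{BPP19}, though not the finiteness proved there.

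(b) We remove $\BB(f)$ from the basins. To see why, let $f(x)$ equal $x/2+1/4$ on $[0,\frac12)$, $2x-1/2$ on $(\frac12,\frac34)$ and $2x-1$ on $(\frac34,1]$. The basin of the attractor $[\frac12,1]$ contains $[0,\frac12)\subset\BB(f)$. We also do not claim that $\BB(f)$ is itself open, since a periodic point attracting from one side only need not be interior to it.
\end{Remark}

\section{Generic orbits}\label{SecGeneric}

From now on $f$ is non-degenerate. Note that $f$ maps $(0,1)\setminus\cc$ into $(0,1)$ and is open there. Let $X$ be the set of points of $(0,1)$ whose orbit is an infinite set. By non-degeneracy, $[0,1]\setminus X$ is countable.

The \dfn{itinerary} of $x\in X$ is the sequence of branches containing $x_0,x_1,\dots$. Let $Z_n(x)$ be the component of the domain of $f^n$ that contains $x$. Then $H(x)=\bigcap_nZ_n(x)$ is the interval, possibly trivial, of points with the same itinerary as $x$, and $f(H(x))\subset H(x_1)$. The first lemma is a form of the classical homterval lemma \cite{MvS}.

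\begin{Lemma}\label{LemHom}
For $x\in X$ the following are equivalent: {\em(a)} the itinerary of $x$ is eventually periodic; {\em(b)} $x\in\inter\BB(f)$; {\em(c)} $x\in\BB(f)$; {\em(d)} $\omega_f(x)$ is finite.
\end{Lemma}

\begin{proof}
If the itinerary of $x_m$ has period $q$, then $g=f^{2q}$ is an increasing map of $H(x_m)$ into itself, so $g^k(x_m)$ converges strictly monotonically to a point $p$. The open interval between $x_m$ and $p$ is mapped into itself, is attracted to $p$, and contains $g(x_m)$. Thus (a) implies (b). Clearly (b) implies (c) and (c) implies (d).

Assume (d). For small $\varepsilon$, the open one-sided $\varepsilon$-neighborhoods of the points of $\omega_f(x)$ are disjoint and miss $\cc$, and the image of each meets at most one of them. For large $n$ one of them contains $x_n$, and it determines the one containing $x_{n+1}$. This gives (a).
\end{proof}

So if $x\in X\setminus\BB(f)$, the intervals $H(x_n)$ are pairwise disjoint and
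\begin{equation}\label{EqSum}
\sum_{n\ge0}|H(x_n)|\le1.
\end{equation}
Hence $\omega_f$ and $V$ are constant on $H(x)$, and $\inter H(x)$ is empty or a wandering interval.

We now say which points are generic. Call an open interval $B\subset(0,1)$ \dfn{basic} if its endpoints lie in $\mathbb Q\cup\cc$. Consider the countably many $G_\delta$ sets
$$U_B=\{x\,;\,x_n\in B\text{ for some }n\},\qquad G_B=\{x\,;\,x_n\in B\text{ infinitely often}\},\qquad\overline{\co_f^-(c)},$$
with $B$ basic and $c\in\cc$. If $G=\bigcap_kO_k$ with $O_k$ open, the closed sets $\overline G\setminus O_k$ and $\partial\overline G$ are nowhere dense. So there is a set $R\subset X$ with meager complement such that, for each $G$ in our list,
\begin{equation}\label{EqGeneric}
R\cap\overline G\ \subset\ G\cap\inter\overline G.
\end{equation}

Let $W_c=(0,1)\cap\inter\overline{\co_f^-(c)}$. For $x\in R$,
\begin{equation}\label{EqW}
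H(x)=\{x\}\iff x\in W_c\text{ for some }c\in\cc.
\end{equation}
Indeed, if $H(x)=\{x\}$, the endpoints of $Z_n(x)$ tend to $x$ and are eventually preimages of $\cc$, so \eqref{EqGeneric} applies. The converse holds because $H(x)$ misses $\co_f^-(c)$. Also, since $f$ is a local homeomorphism, each of the sets $W_c$ and $\overline{G_B}$ is \dfn{invariant}: it contains a point $y\in(0,1)\setminus\cc$ if and only if it contains $f(y)$.

\begin{Lemma}\label{LemComponents}
Let $x\in X$ satisfy $H(x)=\{x\}$, and let $U\subset(0,1)$ be an open forward invariant set that meets $\co_f^+(x)$. Then $\omega_f(x)$ is covered by the closures of finitely many components of $U$.
\end{Lemma}

\begin{proof}
For large $n$ let $J_n$ be the component of $U$ containing $x_n$. Infinitely many $J_n$ meet $\cc$; otherwise $J_m\subset H(x_m)$ for some $m$, and $H(x)$ would be a neighborhood of $x$. The component of $J_n\setminus\cc$ containing $x_n$ determines $J_{n+1}$. So, when $J_n$ meets $\cc$, that component determines all the following terms up to the next one that meets $\cc$. Only finitely many such components exist, hence only finitely many $J_n$ are distinct.
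\end{proof}

\begin{Lemma}\label{LemFill}
Let $x\in R$ satisfy $H(x)=\{x\}$. If an open interval $T\subset(0,1)$ misses $P(x)$ and contains infinitely many $x_n$, then $T\subset\omega_f(x)$.
\end{Lemma}

\begin{proof}
For each inactive side choose an adjacent basic interval $B$ with $x\notin U_B$. By \eqref{EqGeneric}, $x\notin\overline{U_B}$. So for large $n$ the interval $Z_n=Z_n(x)$ misses all these $U_B$, and its closure lies in $(0,1)$.

Follow one end of the intervals $f^k(Z_n)$, $0\le k\le n$. It lies in $\cc$ for some $k<n$; take the last such $k$. The side occupied by $f^k(Z_n)$ is active, so the corresponding end of $f^n(Z_n)$ is on the orbit of a point of $V(x)$. Thus $\partial f^n(Z_n)\subset P(x)$, and $T\subset f^n(Z_n)$ whenever $n$ is large and $x_n\in T$.

As $Z_n$ shrinks to $x$, we get $x\in\overline{U_B}$ for every basic $B\subset T$. By \eqref{EqGeneric} the orbit of $x$ is dense in $T$.
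\end{proof}

\begin{Proposition}\label{PropRegular}
If $W_c\ne\emptyset$, all points of $R\cap W_c$ have the same limit set $A_c$. Either $A_c$ is a cycle of intervals, or it is a Cantor set equal to $P(x)$ for each $x\in R\cap W_c$. Moreover, $R\cap\beta_f(A_c)\setminus\BB(f)\subset W_c$.
\end{Proposition}

\begin{proof}
Let $x\in R\cap W_c$. We claim that $x\in G_B$ if and only if $c\in\overline{G_B}$. If $x\in G_B$, then $\overline{G_B}$ is a neighborhood of $x$ by \eqref{EqGeneric}. So it contains a preimage of $c$, and hence $c$, by invariance. If $c\in\overline{G_B}$, then $\overline{G_B}$ contains the preimages of $c$ near $x$, hence $x$, and $x\in G_B$ by \eqref{EqGeneric}. The claim shows that $A_c:=\omega_f(x)$ and $V(x)$ depend only on $c$.

If $A_c$ has interior, Lemma~\ref{LemComponents} with $U=(0,1)\cap\inter A_c$ shows that it is a finite union of nontrivial intervals. It contains a tail of the orbit of $x$, so it is a cycle of intervals.

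If $A_c$ has no interior, let $p\in A_c$. For every $\varepsilon>0$, one of $(p-\varepsilon,p)$ and $(p,p+\varepsilon)$ contains infinitely many $x_n$, and so meets $P(x)$ by Lemma~\ref{LemFill}. Thus $p$ is an accumulation point of the closed set $P(x)\subset A_c$. So $A_c=P(x)$ and this set is perfect, hence a Cantor set.

Finally, $A_c\setminus W_c$ is finite, by Lemma~\ref{LemComponents} with $U=W_c$. If $y\in R\cap\beta_f(A_c)\setminus\BB(f)$, then $\omega_f(y)$ is infinite by Lemma~\ref{LemHom}, so it meets $W_c$. The orbit of $y$ therefore enters $W_c$, and $y\in W_c$ by invariance.
\end{proof}

\section{Wandering intervals and their attractors}\label{SecWandering}

The \dfn{hyperbolic length} of an interval $J$ in $T=(s,t)\supset J$ is
$$\rho(J,T)=\int_J\Big(\frac1{u-s}+\frac1{t-u}\Big)du\in[0,\infty].$$

\begin{Lemma}\label{LemRho}
If $f$ has the form \eqref{EqChart} on a compact interval $Y$, there is $K$ such that
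$$\rho(J,T)\le\rho(f(J),f(T))+K|J|\qquad\text{for all open intervals }J\subset T\subset Y.$$
\end{Lemma}

\begin{proof}
The function $D(u,t)=\frac{\phi(u)-\phi(t)}{u-t}=\int_0^1\phi'(t+\theta(u-t))\,d\theta$ is $C^1$ and has no zero on $Y^2$. Hence
$$\partial_u\log|D(u,t)|=\frac{\phi'(u)}{\phi(u)-\phi(t)}-\frac1{u-t}$$
is bounded. Taking for $t$ each endpoint of $T$ and integrating over $J$ gives the inequality for $\phi$.

Affine maps preserve $\rho$, so it remains to see that $u\mapsto u^\alpha$ does not decrease it. In the coordinate $w=\frac12\log u$, the density of $\rho$ is $\coth d_1+\coth d_2$, where $d_1,d_2\in(0,\infty]$ are the distances from $w$ to the two ends. The map becomes $w\mapsto\alpha w$, and $\alpha\coth(\alpha d)\ge\coth d$ because $d\coth d$ is increasing.
\end{proof}

The next statement is due to Brand\~ao, Palis and Pinheiro \cite{BPP19,Pi}.

\begin{Proposition}\label{PropWandering}
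If $x\in X\setminus\BB(f)$ and $H(x)\ne\{x\}$, then $\omega_f(x)=P(x)$, and this set is nowhere dense.
\end{Proposition}

\begin{proof}
We may take $x\in\inter H(x)$. Each $H(x_n)$ is then a neighborhood of $x_n$ to which the orbit never returns. So the orbit misses $\omega_f(x)$, which therefore has no interior.

Extend $f$ slightly past $0$ and $1$ as a $C^2$ local diffeomorphism. Let $Y_k$ be the component of $(x_k-\delta,x_k+\delta)\setminus\cc$ containing $x_k$. Finitely many intervals on which \eqref{EqChart} holds cover the closed branches. So for small $\delta$, Lemma~\ref{LemRho} holds on all $Y_k$ with one constant $K$, and the orbit stays out of the one-sided $\delta$-neighborhood of each inactive side. Choose $\eta>0$ so that every interval of length $\delta$ missing $\cc$ has image of length at least $2\eta$.

By \eqref{EqSum}, after replacing $x$ by an iterate we have $|H(x_k)|<\min\{\delta,\eta\}$ for all $k$, and $\overline{H(x)}\subset(0,1)$. Put $I=\inter H(x)$ and $I_k=f^k(I)\subset Y_k$. By our choices,
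\begin{equation}\label{EqEnds}
\text{each end of $f(Y_k)$ lies in $V(x)$ or at distance at least $\eta$ from $I_{k+1}$.}
\end{equation}

Suppose that $p\in\omega_f(x)\setminus P(x)$, and let $T=(p-3r,p+3r)$ miss $P(x)$. For infinitely many $n$ we have $I_n\subset(p-r,p+r)$, and then $\rho(I_n,T)\le2$. For such an $n$ define
$$T_n=T,\qquad T_k=Y_k\cap f^{-1}(T_{k+1})\quad(0\le k<n).$$
Each $T_k$ is an open interval containing $I_k$, and it misses $P(x)$ because $P(x)$ is forward invariant. By \eqref{EqEnds}, each end of $f(T_k)=f(Y_k)\cap T_{k+1}$ is an end of $T_{k+1}$ or is at distance at least $\eta$ from $I_{k+1}$. Hence
$$\rho(I_k,T_k)\le\rho(I_{k+1},f(T_k))+K|I_k|\le\rho(I_{k+1},T_{k+1})+\frac2\eta|I_{k+1}|+K|I_k|.$$
Summing and using \eqref{EqSum}, we get $\rho(I,T_0)\le2+2/\eta+K$.

So $T_0$ contains a neighborhood $I^*\subset(0,1)$ of $\overline I$ that does not depend on $n$. As $f^k(I^*)\subset Y_k$ for $k<n$, we have $I^*\subset Z_n(x)$ for infinitely many $n$. Thus $I^*\subset H(x)\subset\overline I$, a contradiction.
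\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThA}]
If $R\subset\BB(f)$, then $\inter\BB(f)$ is dense by Lemma~\ref{LemHom}. Otherwise let the $A_j$ be the distinct sets $\omega_f(x)$ with $x\in R\setminus\BB(f)$. They are infinite by Lemma~\ref{LemHom}, so
$$R\setminus\BB(f)\subset\bigcup_jE_f(A_j)\subset\bigcup_j\beta_f(A_j)\setminus\BB(f)\subset[0,1]\setminus\BB(f),$$
and these four sets are equivalent.

If $H(x)=\{x\}$, then by \eqref{EqW} $\omega_f(x)$ is one of the at most $\#\cc$ sets $A_c$, and $E_f(A_c)\supset R\cap W_c$ is fat. If $H(x)\ne\{x\}$, then $\omega_f(x)=P(x)$ is determined by the set of active sides, which leaves at most $2^{2\#\cc}$ possibilities. In this case $E_f(\omega_f(x))$ contains the wandering interval $\inter H(x)$. So the $A_j$ are attractors and $n\le\#\cc+2^{2\#\cc}$.

A wandering interval contains a point $x\in R\setminus\BB(f)$ and lies in $H(x)\subset E_f(\omega_f(x))$. By \eqref{EqW} and Proposition~\ref{PropRegular}, this $x$ lies in no $\beta_f(A_c)$. Hence the regular attractors are exactly the $A_c$. Now Proposition~\ref{PropRegular} gives (1)--(3), Proposition~\ref{PropWandering} gives (5), and the two together give (4).
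\end{proof}

\section{An attractor with an isolated point}\label{SecExample}

The idea is to keep an interval in the basin of a one-sided superattracting cycle. A small perturbation opens the cycle, sends the interval through a second cycle into the basin of a third, and closes the first two again. This is repeated forever.

We work on $[0,10]$, with $\cc=\{1,\dots,9\}$, $S=\{1,3,5,7\}$ and $Q=[0,\frac9{10}]$. Let $h_0(8+t)=5t+5t^2$ for $0\le t\le1$. Put $v_c=h_0^{-1}(c)$ for $c=3,5,7$, and $v_1=h_0^{-1}(1)/10<\frac9{10}$. For an increasing $C^\infty$ diffeomorphism $h:[8,9]\to[0,10]$, let $f=f_h$ fix $0$ and $10$, and for $0<t<1$ let
$$f(c+t)=\begin{cases}10t&c=0,2,4,6,9,\\ v_c+(10-v_c)t^2&c\in S,\\ h(8+t)&c=8.\end{cases}$$
If $c\in S$, $m\ge2$ and $1<10^mt<2$, then
\begin{equation}\label{EqSlide}
f^{m+1}(c-t)=h(10-10^mt).
\end{equation}
We call these $m+1$ steps a \dfn{slide}. Only the last step uses $h$, and the points before it miss $\cc\cup Q$.

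Call $h$ \dfn{cyclic} if for each $c\in S$ there is $q$ such that $f^q(c_+)=c$, the last step uses $h$, and the points $f^m(c_+)$, $0<m<q$, miss $\cc\cup Q$, with the single exception $f(1_+)=v_1\in Q$. These $q$ steps, applied to a point $c+t$, are a \dfn{turn} at $c$. The return map $g_c(t)=f^q(c+t)-c$ has the form $G(t^2)$, with $G$ smooth, $G(0)=0$ and $G'(0)>0$.

An interval $c+[a,b]$, $0<a<b<1$, is \dfn{parked} at $c$ if:
\begin{itemize}
\item $g_c$ is defined on $(0,b]$, $g_c(t)<t$ there, and $g_c(b)<a$;
\item the turns starting in $(c,c+b]$ miss $Q$, except at the first step when $c=1$.
\end{itemize}

A sequence $s_n>0$ has \dfn{exponent} $\mu$ if $-2^{-n}\log s_n\to\mu$. For $t>0$ in the immediate basin of $0$, the sequence $g_c^n(t)$ has an exponent $\lambda_c(t)>0$. This classical B\"ottcher function is continuous and strictly decreasing, and $\lambda_c\circ g_c=2\lambda_c$. Indeed, in the coordinate $u=-\log(G'(0)t)$ the map is $2u+O(e^{-2u})$, with derivative $2+O(e^{-2u})$. So $2^{-n}$ times its $n$-th iterate converges in $C^1$ to a function with positive derivative. In particular, $g_c(b)<a$ means $\lambda_c(a)<2\lambda_c(b)$.

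\begin{Lemma}\label{LemExit}
Write $g=g_c$ and $\lambda=\lambda_c$. Suppose that $g'\le\frac12$ on $[0,b]$, that $0<a<b$, and that $\delta_n$ has exponent $\mu\in(\lambda(a),2\lambda(b))$. Then for large $n$ and all $t\in[a,b]$, the first $n$ iterates of $t$ under $g-\delta_n$ lie in $(0,b]$, and
$$(g-\delta_n)^{n+1}(t)=-\delta_n(1-s_n(t)),$$
where $s_n(t)>0$ is increasing in $t$ and has exponent $2\lambda(t)-\mu>0$.
\end{Lemma}

\begin{proof}
We have $\delta_n=o(g^n(a))$. By induction on $m\le n$, we get $0\le g^m(t)-(g-\delta_n)^m(t)\le2\delta_n$, so these iterates stay positive. Thus $(g-\delta_n)^n(t)$ has exponent $\lambda(t)$, and its image $\delta_ns_n(t)$ under $g$ has exponent $2\lambda(t)$.
\end{proof}

\begin{Lemma}\label{LemMove}
Let $h$ be cyclic, let $i,j,k\in S$ be distinct with $j\ne1$, let $J$ be parked at $i$, and let $F$ be a compact set missing $i$ and $j$. There is a cyclic $\tilde h$, arbitrarily $C^\infty$-close to $h$ and equal to $h$ on $h^{-1}(F)$, such that under $f_{\tilde h}$:
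\begin{enumerate}
\item $J$ passes arbitrarily close to both sides of $j$ and is then parked at $k$, arbitrarily close to $k$;
\item meanwhile its iterates miss $\cc$; they miss $Q$ if $i\ne1$, and meet $Q$ only within $f((1,\max J])$ if $i=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $r\in(0,\frac1{20})$ so small that, for every $c\in S$, we have $g_c'\le\frac12$ on $[0,r]$ and the turns starting in $(c,c+r]$ obey the above rule about $Q$. We also require the $2r$-neighborhoods of $i$ and $j$ to miss $F$ and the intermediate points of these turns. Take a smooth $\psi$ supported in $(-2r,2r)$ and equal to $1$ on $[-r,r]$. For small $\delta,\varepsilon\ge0$ put
$$\tilde h=h-\delta\,\psi(h-i)-\varepsilon\,\psi(h-j).$$
On $(0,r]$ the turns at $i$ and $j$ now act as $g_i-\delta$ and $g_j-\varepsilon$. The other two are unchanged.

Let $\theta(z)=10-h^{-1}(z)\in(1,2)$ for $0<z<10$. By \eqref{EqSlide}, the slide from $c-10^{-m}\theta(z)$ ends at $z-\delta$, $z-\varepsilon$ or $z$, according as $z$ is within $r$ of $i$, $j$ or $k$.

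\smallskip
{\em Step 1: from $i$ to $j$.} For all small $\delta$ and $\varepsilon$, a fixed number of turns takes $J$ into a fixed interval $i+[a,b]$ with $0<a<b<r$ and $\lambda_i(a)<2\lambda_i(b)$. Fix $0<y<b'<r$ with $\lambda_j(b')>0.9\ell$, where $\ell=\lambda_j(y)$. Choose integers $m=m(n)$ such that $\delta_n=10^{-m}\theta(j+y)$ has an exponent in $(\lambda_i(a),2\lambda_i(b))$.

For $(\delta,\varepsilon)=(\delta_n,0)$, one turn and a slide take $i_+$ to $j+y$. By Lemma~\ref{LemExit} and \eqref{EqSlide}, $n+1$ turns and a slide take $i+[a,b]$ to a compact interval strictly to the right of $j+y$, which tends to $j+y$ as $n\to\infty$.

Fix a large $n$. By continuity there are an interval $\Delta$ around $\delta_n$ and numbers $0<y_1<y<y_2<a'<b'$, with $\lambda_j(y_1)<1.1\ell$, such that for all small $\varepsilon$:
\begin{itemize}
\item $J$ arrives in $j+[a',b']$ for every $\delta\in\Delta$;
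\item the arrival point $h(10-10^m\delta)-\varepsilon$ of $i_+$ sweeps out $j+[y_1,y_2]$ as $\delta$ runs over a subinterval $\Delta_\varepsilon\subset\Delta$.
\end{itemize}

\smallskip
{\em Step 2: from $j$ to $k$.} Let $n\to\infty$ anew. Choose integers $m',m''$ such that $10^{-m'}$ and $10^{-m''}$ have exponents $1.5\ell$ and $0.5\ell$. The system
$$\varepsilon=10^{-m'}\theta(k-\eta),\qquad\eta=10^{-m''}\theta(j+\varepsilon)$$
has a solution, because eliminating $\eta$ gives a continuous map of $[0,r]$ into itself. With this $\varepsilon$, a turn and two slides give $j_+\mapsto j-\varepsilon\mapsto k-\eta\mapsto j$, for every $\delta\in\Delta$.

Apply Lemma~\ref{LemExit} to $g_j$ on $[y_1,b']$ with $\mu=1.5\ell$. After $n+1$ turns and a slide, $j+t$ arrives at
$$k-\eta+d_n(t),\qquad\text{where $d_n(t)>0$ has exponent }2\lambda_j(t)-1.5\ell.$$
Here $d_n$ is continuous, increasing and independent of $\delta$. Since $\eta$ has exponent $0.5\ell$, we have $d_n(t)=o(\eta)$ for $t<y$, and $\eta=o(d_n(t))$ for $t>y$.

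So $J$ arrives in an interval $k+[a_n,b_n]$, where $a_n>0$ has exponent less than $0.5\ell$ and $b_n$ has exponent greater than $0.3\ell$. Then $g_k(b_n)$ has exponent greater than $0.6\ell$. For large $n$ this gives $g_k(b_n)<a_n$, so the image of $J$ is parked at $k$. Fix such an $n$.

\smallskip
{\em Step 3: closing the orbit of $i_+$.} As $\delta$ runs over $\Delta_\varepsilon$, the arrival point of $i_+$ near $k$ moves continuously between a point to the left of $k-\eta/2$ and a point to the right of $k$. The point $k-10^{-m''-1}\theta(i+\delta)$ stays in $(k-\eta/2,k)$. So the two coincide for some $\delta$, and one more slide takes $i_+$ to $i$.

The new orbits of $i_+$ and $j_+$, and the orbit of $J$, consist of turns and slides. Turns at $1$ occur only if $i=1$, and then only at the start of the orbits of $i_+$ (one turn) and of $J$. So $\tilde h$ is cyclic and (2) holds. Taking $n$ large in both steps gives the asserted closeness.
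\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{ThB}]
The map $h_0$ is cyclic. Park an interval $J$ at $1$ and an interval $J'$ at $3$. Let $(c,c',c'')$ run periodically through $(3,5,7)$, $(5,7,3)$, $(7,3,5)$. For each triple, apply Lemma~\ref{LemMove} three times:
\begin{center}
move $J$ from $1$ via $c'$ to $c''$;\quad move $J$ from $c''$ via $c'$ to $1$;\quad move $J'$ from $c$ via $c''$ to $c'$.
\end{center}
In each move the resting interval is parked at the fourth point $e$ of $S$, say as $e+[a,b]$. Let $F$ consist of all iterates of $J$ and $J'$ built so far, together with the closure of the turns starting in $(e,e+b]$. Then those iterates never change again, and the resting interval stays parked.

Take the perturbations so small that they converge in $C^\infty$ to a diffeomorphism $h$ which, like $h_0$, has negative Schwarzian derivative. The map $f=f_h$ is non-flat. On each component of its domain, $f^n$ is affine with slope $10^n$ or has negative Schwarzian derivative. In the latter case $(f^n)'$ has no local minimum, so $f^n$ has at most three fixed points there. Hence $f$ is non-degenerate.

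The iterates of $I=\inter J$ and $I'=\inter J'$ miss $\cc$. Their itineraries contain arbitrarily long finite runs of the last branch, so they are not eventually periodic. By Lemma~\ref{LemHom}, $I$ and $I'$ are wandering intervals.

The visits of $I$ to $Q$ converge to $v_1$, so $\omega_f(I)\cap[0,\frac9{10})=\{v_1\}$ and $v_1$ is isolated in $\omega_f(I)$. The interval $I'$ never visits $Q$, so $v_1\notin\omega_f(I')$. The one-sided values of $f$ at $\cc$ are $0$, $10$ and the $v_c$, and both sides of $3$, $5$ and $7$ are active for $I$. Therefore
$$V(I')\subset\{10,v_3,v_5,v_7\}\subset V(I),$$
and Proposition~\ref{PropWandering} gives $\omega_f(I')\subsetneq\omega_f(I)$. Rescaling $[0,10]$ to $[0,1]$ ends the proof.
\end{proof}

\begin{thebibliography}{BPP19}

\bibitem[BL]{BL} A. Blokh and M. Lyubich, {\em Non-existence of wandering intervals and structure of topological attractors of one dimensional dynamical systems 2. The smooth case}, Ergodic Theory Dynam. Systems 9 (1989).

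\bibitem[Br]{Br} P. Brand\~ao, {\em Topological attractors of contracting Lorenz maps}, arXiv:1612.00093.

\bibitem[BPP14]{BPP14} P. Brand\~ao, J. Palis and V. Pinheiro, {\em On the finiteness of attractors for one-dimensional maps with discontinuities}, arXiv:1401.0232.

\bibitem[BPP19]{BPP19} P. Brand\~ao, J. Palis and V. Pinheiro, {\em On the finiteness of attractors for piecewise $C^2$ maps of the interval}, Ergodic Theory Dynam. Systems 39 (2019); arXiv:1506.00276.

\bibitem[Gu]{Gu} J. Guckenheimer, {\em Sensitive dependence to initial conditions for one dimensional maps}, Comm. Math. Phys. 70 (1979).

\bibitem[Ha]{Ha} G. R. Hall, {\em A $C^\infty$ Denjoy counterexample}, Ergodic Theory Dynam. Systems 1 (1981).

\bibitem[Ho]{Ho} F. Hofbauer, {\em Piecewise invertible dynamical systems}, Probab. Theory Related Fields 72 (1986).

\bibitem[Ly]{Ly} M. Lyubich, {\em Non-existence of wandering intervals and structure of topological attractors of one dimensional dynamical systems 1. The case of negative Schwarzian derivative}, Ergodic Theory Dynam. Systems 9 (1989).

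\bibitem[MvS]{MvS} W. de Melo and S. van Strien, {\em One-Dimensional Dynamics}, Springer, 1993.

\bibitem[Mi]{Mi} J. Milnor, {\em On the concept of attractor}, Comm. Math. Phys. 99 (1985).

\bibitem[Pi]{Pi} V. Pinheiro, {\em Topological and statistical attractors for interval maps}, arXiv:2109.04579 (September 2021).

\bibitem[Pi21]{Pi21} V. Pinheiro, {\em Ergodic formalism for topological attractors and historic behavior}, preprint, 2021.

\bibitem[Pr]{Pr} C. Preston, {\em Iterates of mappings which are almost continuous and open}, arXiv:1010.1156.

\bibitem[vSV]{vSV} S. van Strien and E. Vargas, {\em Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. 17 (2004).

\bibitem[Sw]{Sw} G. \'Swi\c atek, {\em One-dimensional maps and Poincar\'e metric}, Stony Brook IMS preprint 1990/10.

\bibitem[Wi]{Wi} J. Willms, {\em Asymptotic behaviour of iterated piecewise monotone maps}, Ergodic Theory Dynam. Systems 8 (1988).

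\end{thebibliography}

\end{document}
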